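\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}_{\mathrm{even}}}

\begin{document}

\title{Optimal packings of Hamilton cycles via random factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"uhn, Lapinskas and Osthus determined how many edge-disjoint Hamilton cycles are forced in a large $n$-vertex graph $G$ by a given minimum degree $\delta\ge(1/2+\eps)n$. We give a short proof of their theorem. It yields more: if $r$ is the largest even number for which $G$ has an $r$-factor, then $G$ has $r/2$ edge-disjoint Hamilton cycles. Like the original proof, ours ends by applying the theorem of K\"uhn and Osthus on Hamilton decompositions of robust expanders. All the preceding work is replaced by one switching argument, which shows that a uniformly random $r$-factor of $G$ is a robust expander with high probability.
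\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Dirac~\cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph of order $n\ge3$. Nash-Williams~\cite{NW} showed that it even forces $\lfloor 5n/224\rfloor$ edge-disjoint ones. This leads to the problem of finding the optimal number for each minimum degree $\delta\ge n/2$.

The union of $k$ edge-disjoint Hamilton cycles is a $2k$-factor, that is, a spanning $2k$-regular subgraph. So write $\reg(G)$ for the largest even $r$ such that $G$ has an $r$-factor, and $\reg(n,\delta)$ for the least value of $\reg(G)$ among graphs of order $n$ and minimum degree $\delta$. The answer is at most $\reg(n,\delta)/2$. The main theorem of K\"uhn, Lapinskas and Osthus~\cite{KLO} gives the matching lower bound.

\begin{thm}\label{thm:KLO}
Let $\eps>0$ and let $n$ be sufficiently large in terms of $\eps$. If $G$ has order $n$ and $\delta(G)\ge(1/2+\eps)n$, then $G$ has at least $\reg(n,\delta(G))/2$ edge-disjoint Hamilton cycles.
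\end{thm}

Approximate versions had been obtained by Christofides, K\"uhn and Osthus~\cite{CKO} and by Hartke and Seacrest~\cite{HS}. Later, Csaba, K\"uhn, Lo, Osthus and Treglown~\cite{CKLOT} extended Theorem~\ref{thm:KLO} to all $\delta\ge n/2$, by an argument that uses the results of~\cite{KLO}.

The purpose of this paper is to give a short proof of Theorem~\ref{thm:KLO}. The proof makes no use of the value of $\reg(n,\delta)$, and it gives the optimal number of cycles for each individual graph.

\begin{thm}\label{thm:main}
Let $\eps>0$ and let $n$ be sufficiently large in terms of $\eps$. If $G$ has order $n$ and $\delta(G)\ge(1/2+\eps)n$, then $G$ has $\reg(G)/2$ edge-disjoint Hamilton cycles.
\end{thm}

This conclusion is conjectured in \cite[Conjecture~6]{KLO} for all graphs with $\delta(G)\ge n/2$. K\"uhn and Osthus~\cite{KOapps} proved it for large graphs with $\delta(G)\ge(2-\sqrt2+\eps)n$. Under the hypotheses of Theorem~\ref{thm:main}, Ferber, Krivelevich and Sudakov~\cite{FKS} found $(1-\eps)\reg(G)/2$ edge-disjoint Hamilton cycles. We are not aware of an earlier proof of the exact statement. We do not treat minimum degrees $(1/2+o(1))n$, which are the subject of a separate stability theorem in~\cite{KLO}.

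\section{Notation}

Let $G$ be a graph and let $S,T\subseteq V(G)$. We put $\overline S:=V(G)\setminus S$, and denote by $e'_G(S,T)$ the number of ordered pairs $(u,w)\in S\times T$ with $uw\in E(G)$. The sets $S$ and $T$ may overlap. When they are disjoint, $G[S,T]$ is the bipartite graph with classes $S$ and $T$ formed by the edges of $G$ between them.

A hypothesis such as $1/n\ll\nu\ll\eps,\tau$ means that $\nu$ is sufficiently small in terms of $\eps$ and $\tau$, and that $n$ is sufficiently large in terms of all three.

\section{Proof outline and further notation}

\subsection{Tools}

\begin{defn}
Let $0<\nu\le\tau<1$ and let $H$ be a graph of order $n$. For $S\subseteq V(H)$, let $RN_{\nu,H}(S)$ consist of the vertices with at least $\nu n$ neighbours in $S$. We call $H$ a \emph{robust $(\nu,\tau)$-expander} if $|RN_{\nu,H}(S)|\ge|S|+\nu n$ whenever $\tau n\le|S|\le(1-\tau)n$.
\end{defn}

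The following theorem of K\"uhn and Osthus is \cite[Theorem~1.2]{KOapps}, where it is derived from the main result of~\cite{Kelly}. It plays the same role here as in~\cite{KLO}.

\begin{thm}\label{thm:decomp}
Given $\alpha>0$, there is $\tau>0$ with the following property. If $\nu>0$ and $n$ is sufficiently large in terms of $\alpha,\tau,\nu$, then the edge set of any $r$-regular robust $(\nu,\tau)$-expander of order $n$, with $r\ge\alpha n$ even, can be partitioned into Hamilton cycles.
\end{thm}

The only other results needed are Dirac's theorem and Hoeffding's inequality~\cite{Hoeffding}. The latter says that if $Z$ is binomial with parameters $m$ and $p$, and $\eta>0$, then each of the events $Z\ge(p+\eta)m$ and $Z\le(p-\eta)m$ has probability at most $e^{-2\eta^2m}$.

\subsection{Proof overview}

In view of Theorem~\ref{thm:decomp}, the task is to find a robustly expanding $r$-factor with no loss in $r$. The difficulty is that $r$ may be well below $n/2$, and then an $r$-regular graph need not even be connected.

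In~\cite{KLO} this is overcome by a stability argument, which rests on precise estimates for $\reg(n,\delta)$. If $G$ is near-extremal, the structure of a largest even factor of a suitable subgraph is worked out, and its expansion is checked in six cases. Otherwise a sparse expanding factor is set aside, and Tutte's factor condition is checked for the remainder in six further cases. Recent work of Chang, Cheng, Wang and Wei~\cite{CCWW} on an Ore-type problem also combines a sparse expander with Tutte's theorem.

We instead take an $r$-factor uniformly at random. Suppose that an $r$-factor $H$ has few edges across some cut. A random sample of constantly many vertices typically sees none of these edges, but it inherits the degree conditions of both $G$ and $H$. The lemma in Section~\ref{sec:alt} then provides a cycle in the sample that alternates between edges in and outside $H$ and crosses the cut. Switching along it puts a new edge across the cut. There are far fewer ways to reverse such a step, since the sample would have to contain one of the few crossing edges. In Section~\ref{sec:count} we deduce that factors like $H$ are so rare that we can take a union bound over all cuts.

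The techniques involved are standard. Counting by switchings goes back at least to McKay~\cite{McKay}, and Granet and Joos~\cite{GJ} apply it to random perfect matchings of robust expanders. Random vertex sets of constant size are often used to localise degree conditions; see e.g.~\cite{KMP}. The orientation in Section~\ref{sec:alt} is the usual residual digraph of matching theory. Random factors and a union bound over pairs of sets are also used to obtain expansion in~\cite{FKS}, by way of permanent estimates.

\subsection{Cuts}

The cuts we need are those of the bipartite double cover.

\begin{defn}
Let $H$ be a graph and let $S,T\subseteq V(H)$. An ordered pair $(u,w)$ of vertices \emph{crosses} $(S,T)$ if exactly one of the statements $u\in S$ and $w\in T$ holds. The number of crossing pairs $(u,w)$ with $uw\in E(H)$ is denoted by
\[
c_H(S,T):=e'_H(S,\overline T)+e'_H(\overline S,T).
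\]
\end{defn}

\section{Alternating cycles}\label{sec:alt}

In a graph with red and blue edges, a cycle is \emph{alternating} if any two consecutive edges on it have different colours.

\begin{lem}\label{lem:alt}
Suppose that $0<a\le b$ and $ad/b>m/2$. Let $B$ be a bipartite graph with classes $U$ and $W$ of size $m$ and with $\delta(B)\ge d$. Colour its edges red and blue so that each vertex lies in at least $a$ and at most $b$ red edges. Then the red edges, together with the edges lying on alternating cycles, form a connected spanning subgraph of $B$.
\end{lem}

\begin{proof}
If $d\le b$ then $a>m/2$. So any two vertices in the same class have a common red neighbour, and the red edges alone form a connected spanning subgraph. We may therefore assume that $d>b$.

Direct the blue edges from $U$ to $W$ and the red edges from $W$ to $U$. Choose a strongly connected component which no edge leaves, and write its vertex set as $X\cup Y$ with $X\subseteq U$ and $Y\subseteq W$. Every vertex has an outgoing edge, so $X$ and $Y$ are both nonempty. The graph $B[X,Y]$ is connected, and each of its edges lies on a directed cycle, which is alternating.

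Let $e$ be the number of red edges in $B[X,Y]$. All red edges at $Y$ go to $X$, so $a|Y|\le e\le b|X|$. All blue edges at $X$ go to $Y$, and there are at least $(d-b)|X|$ of them. Hence
\[
|X||Y|\ge e+(d-b)|X|\ge e+\frac{d-b}{b}\,e=\frac db\,e\ge\frac{ad}{b}\,|Y|,
\]
and so $|X|>m/2$.

As $d>m/2$, every vertex of $W\setminus Y$ has an edge to $X$, and this edge must be red. Finally, every vertex of $U$ has a red edge to $W$. Together with $B[X,Y]$, these red edges connect all the vertices of $B$.
\end{proof}

\section{Counting factors with a sparse cut}\label{sec:count}

\begin{lem}\label{lem:count}
Suppose that $0<1/n\ll\nu\ll\eps,\tau<1/2$. Let $G$ be a graph of order $n$ with $\delta(G)\ge(1/2+\eps)n$, let $r\ge\eps n$, and let $\mathcal F$ be the set of $r$-factors of $G$. Let $S,T\subseteq V(G)$ with $\tau n\le|S|\le(1-\tau)n$. Then at most $8^{-n}|\mathcal F|$ of the factors $H\in\mathcal F$ satisfy $c_H(S,T)\le3\nu n^2$.
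\end{lem}

\begin{proof}
Put $\eta:=\eps^2/4$ and choose a positive integer $m=m(\eps,\tau)$ such that
\begin{equation}\label{eq:m}
2(1-\tau)^m+6me^{-2\eta^2m}\le1/4.
\end{equation}
By the hierarchy of constants, we may assume that
\begin{equation}\label{eq:nu}
2^{m^2+4}m^2\nu\le1\qquad\text{and}\qquad 6m\le\nu n.
\end{equation}
For real $k\ge0$ let $\mathcal F_k:=\{H\in\mathcal F: c_H(S,T)\le k\}$. We will show that
\begin{equation}\label{eq:halve}
|\mathcal F_k|\le\tfrac12|\mathcal F_{k+2m}|\qquad\text{whenever }k+2m\le4\nu n^2.
\end{equation}
Since $6mn\le\nu n^2$, we can then apply \eqref{eq:halve} $3n$ times, starting at $k=3\nu n^2$, to obtain the lemma. So fix $k$ as in~\eqref{eq:halve}.

A \emph{sample} is any of the $n^{2m}$ sequences $\sigma=(u_1,\dots,u_m,w_1,\dots,w_m)$ of vertices of $G$. We say that $\sigma$ \emph{hits} a factor $H$ if there are $i,j$ such that $u_iw_j\in E(H)$ and $(u_i,w_j)$ crosses $(S,T)$. If $\sigma$ is chosen uniformly at random, then a union bound over $i$ and $j$ gives
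\begin{equation}\label{eq:hit}
\mathbb P(\sigma\text{ hits }H)\le m^2\,\frac{c_H(S,T)}{n^2}\le4\nu m^2\qquad\text{for every }H\in\mathcal F_{k+2m}.
\end{equation}

\medskip
\noindent\textbf{Claim.} \emph{Let $H\in\mathcal F_k$. For at least half of all samples $\sigma$, there is a factor $H'\in\mathcal F_{k+2m}$ which is hit by $\sigma$ and differs from $H$ only in edges of the form $u_iw_j$.}
\medskip

To prove the claim, put
\[
a:=(r/n-\eta)m,\qquad b:=(r/n+\eta)m,\qquad d:=(1+\eps)m/2.
\]
Then $a/b\ge1-2\eta/\eps=1-\eps/2$, and so $ad/b>m/2$. Consider the following properties of a uniformly random sample $\sigma$.
\begin{enumerate}
\item[(i)] Its $2m$ entries are distinct.
\item[(ii)] Some $u_i$ lies in $S$ and some $u_i$ lies in $\overline S$.
\item[(iii)] For each $i$, the number of $j$ with $u_iw_j\in E(G)$ is at least $d$, and the number of $j$ with $u_iw_j\in E(H)$ lies in $[a,b]$. The same holds if we fix $j$ and count the indices $i$.
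\item[(iv)] It does not hit $H$.
\end{enumerate}
Property (i) fails with probability at most $2m^2/n\le1/8$, and (iv) with probability at most $4\nu m^2\le1/8$, by \eqref{eq:nu} and \eqref{eq:hit}. Property (ii) fails with probability at most $2(1-\tau)^m$. Conditional on $u_i$, the two counts in (iii) are binomial with $m$ trials and success probabilities $d_G(u_i)/n\ge1/2+\eps$ and $r/n$, and likewise for $w_j$. So by Hoeffding's inequality, (iii) fails with probability at most $6me^{-2\eta^2m}$. By \eqref{eq:m}, at least half of all samples satisfy (i)--(iv).

Given such a sample, let $U:=\{u_1,\dots,u_m\}$, $W:=\{w_1,\dots,w_m\}$ and $B:=G[U,W]$. Colour an edge of $B$ red if it lies in $H$, and blue otherwise. By (ii), the sets
\[
(U\cap S)\cup(W\cap T)\qquad\text{and}\qquad(U\setminus S)\cup(W\setminus T)
\]
partition $V(B)$ into two nonempty parts. An edge $u_iw_j$ joins the two parts exactly when $(u_i,w_j)$ crosses $(S,T)$, and by (iv) no such edge is red. By (i) and (iii), Lemma~\ref{lem:alt} applies to $B$. So some blue edge between the parts lies on an alternating cycle $C$.

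Obtain $H'$ from $H$ by deleting the red edges of $C$ and adding the blue ones. Then $H'$ is an $r$-factor of $G$, and $\sigma$ hits $H'$. We have added at most $m$ edges, each of which gives at most two crossing pairs, so $H'\in\mathcal F_{k+2m}$. This proves the claim.

\medskip
The claim assigns a pair $(H',\sigma)$ to each of at least $\frac12n^{2m}|\mathcal F_k|$ pairs $(H,\sigma)$. By \eqref{eq:hit}, at most $4\nu m^2n^{2m}|\mathcal F_{k+2m}|$ pairs $(H',\sigma)$ can arise. Each arises from at most $2^{m^2}$ factors $H$, since $H$ agrees with $H'$ outside the $m^2$ pairs $u_iw_j$. Therefore
\[
|\mathcal F_k|\le2^{m^2+3}m^2\nu\,|\mathcal F_{k+2m}|,
\]
and \eqref{eq:halve} follows from \eqref{eq:nu}.
\end{proof}

\section{Proof of Theorems~\ref{thm:KLO} and~\ref{thm:main}}

By definition $\reg(G)\ge\reg(n,\delta(G))$, so Theorem~\ref{thm:KLO} follows from Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
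We may assume that $\eps<1/2$. Let $\tau$ be given by Theorem~\ref{thm:decomp} for $\alpha:=\eps$. Decreasing $\tau$ only strengthens the expansion hypothesis in that theorem, so we may assume that $\tau<1/2$. Choose $\nu$ and let $n$ be large, so that $1/n\ll\nu\ll\eps,\tau$.

Let $r:=\reg(G)$. By Dirac's theorem, we can remove Hamilton cycles from $G$ one at a time until the minimum degree falls below $n/2$. The removed cycles form a factor of even degree greater than $\eps n$, so $r>\eps n$.

There are $4^n$ pairs of subsets of $V(G)$. So by Lemma~\ref{lem:count}, with probability at least $1-2^{-n}$ a uniformly random $r$-factor $H$ of $G$ satisfies
\[
c_H(S,T)>3\nu n^2\quad\text{for all }S,T\subseteq V(G)\text{ with }\tau n\le|S|\le(1-\tau)n.
\]
Fix such an $H$. Given $S$ with $\tau n\le|S|\le(1-\tau)n$, take $T:=RN_{\nu,H}(S)$. Then $e'_H(S,\overline T)\le\nu n^2$. Since $H$ is $r$-regular,
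\[
r|T|-r|S|=e'_H(\overline S,T)-e'_H(S,\overline T)=c_H(S,T)-2e'_H(S,\overline T)>\nu n^2.
\]
As $r<n$, this gives $|T|>|S|+\nu n$. Thus $H$ is a robust $(\nu,\tau)$-expander, and Theorem~\ref{thm:decomp} partitions its edges into $r/2$ Hamilton cycles.
\end{proof}

\end{document}
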